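\documentclass{amsart}
\usepackage{amssymb,amsmath}

\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\PP{{\mathbb P}}

\DeclareMathOperator{\ugon}{ugon}
\DeclareMathOperator{\Imag}{Im}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{ex}[equation]{Example}

\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\begin{document}

\title[Harmonic morphisms and maximum genus]{A note on harmonic morphisms to trees and the maximum genus of graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the sharp analogue of the Brill-Noether bound on gonality for harmonic morphisms that do not dilate edges, on every maximal cone of the moduli space of metric graphs. If $G$ is a trivalent graph of genus $g$, then the least degree that suffices for all edge lengths is $g+1-\gamma$, where $\gamma$ is the largest genus of an orientable surface in which $G$ embeds cellularly. In particular, the classical bound $\lceil g/2\rceil+1$ survives exactly when $G$ is upper embeddable.

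The upper bound holds for all graphs and comes from Gabard's theorem on separating morphisms of real curves. The matching lower bound comes from a count of folds and Nebesk\'y's formula for the maximum genus.
\end{abstract}

\maketitle

\section{Introduction}

Urakawa \cite{Urakawa00} and Baker and Norine \cite{BakerNorine09} introduced harmonic morphisms of graphs as analogues of branched covers of Riemann surfaces. Their morphisms send edges to edges or vertices, so they never stretch. In tropical geometry one allows a harmonic morphism to dilate each edge by a positive integer, and with this freedom the classical bound on the gonality of a curve has an exact counterpart. Every metric graph of genus $g$ admits, after trees are attached to it, a finite harmonic morphism to a tree of degree at most
\[
\lceil g/2\rceil+1.
\]
Here the genus of a graph is its first Betti number. The bound was first obtained by specialization from algebraic curves \cite{Caporaso14, CKK15}. Cools and Draisma showed that it is attained by general metric graphs \cite{CoolsDraisma18}, and Draisma and Vargas constructed and counted the morphisms combinatorially \cite{DraismaVargas21, Vargas26}.

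These results rely on dilation, and they leave open what the bound should be for morphisms of the original kind. We answer this question for every trivalent graph.

\begin{defn}
The \textbf{undilated gonality} $\ugon(\Gamma)$ of a metric graph $\Gamma$ is the least degree of a finite harmonic morphism from a tropical modification of $\Gamma$ to a metric tree in which every dilation factor is $1$.
\end{defn}

\noindent The answer depends on an invariant from topological graph theory. The \textbf{maximum genus} $\gamma(G)$ of a connected graph $G$ is the largest genus of a closed orientable surface in which $G$ embeds with every face an open disc. Euler's formula gives $\gamma(G)\leq\lfloor g/2\rfloor$, and $G$ is called \textbf{upper embeddable} when equality holds. We write $\Gamma_\ell$ for the metric graph obtained from $G$ by assigning a length $\ell(e)>0$ to each edge $e$.

\begin{thm}\label{thm:upper}
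Let $G$ be a connected graph of genus $g\geq2$. Then
\[
\ugon(\Gamma_\ell)\leq g+1-\gamma(G)
\]
for all edge lengths $\ell$.
\end{thm}

\begin{thm}\label{thm:sharp}
Let $G$ be a connected trivalent graph of genus $g$. Then there is a nonempty open cone of edge lengths $\ell$ on which
\[
\ugon(\Gamma_\ell)=g+1-\gamma(G).
\]
\end{thm}

\noindent Since $g-\lfloor g/2\rfloor=\lceil g/2\rceil$, the two theorems say exactly when dilation can be avoided at no cost in the bound.

\begin{cor}
A connected trivalent graph satisfies $\ugon(\Gamma_\ell)\leq\lceil g/2\rceil+1$ for all $\ell$ if and only if it is upper embeddable.
\end{cor}

\noindent Every $4$-edge-connected graph is upper embeddable \cite{Xuong79}, so Theorem~\ref{thm:upper} gives the classical bound, without dilation, for all metrics on these graphs as well. At the other extreme, there are trivalent metric graphs with undilated gonality $g+1$, bridgeless ones with undilated gonality $g$, and $3$-edge-connected ones with undilated gonality at least $(2g+1)/3$; see Example~\ref{ex:extremes}. The maximum genus can be computed in polynomial time \cite{FGM88}, and hence so can the sharp bound for a given trivalent graph.

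The lower bound also applies to finite graphs, and to morphisms that contract edges.

\begin{cor}\label{cor:finite}
Every connected trivalent graph $G$ of genus $g$ has a loopless subdivision $H$ with the following property. If $H'$ is obtained from a uniform subdivision of $H$ by attaching trees, then every nondegenerate harmonic morphism from $H'$ to a tree, in the sense of \cite{BakerNorine09}, has degree at least $g+1-\gamma(G)$.
\end{cor}

\begin{rem}
The analytic input for Theorem~\ref{thm:upper} is Gabard's refinement \cite{Gabard06} of Ahlfors's theorem \cite{Ahlfors50} on maps from bordered Riemann surfaces to the disc. The corresponding morphisms of real curves are known to be unramified at all real points (see \cite{KummerShamovich20}), and this is what rules out dilation. Coppens proved that Gabard's bound is sharp for every topological type of surface \cite{Coppens13}. Theorem~\ref{thm:sharp} is a counterpart of his result in which a graph is fixed instead. Its proof applies the parameter count of Cools and Draisma \cite{CoolsDraisma18} to many subgraphs at once.
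\end{rem}

\begin{rem}
Baker conjectured that every finite graph of genus $g$ has a divisor of positive rank and degree at most $\lceil g/2\rceil+1$, supported on its vertices \cite{Baker08}. We do not prove this conjecture, even for upper embeddable graphs. The morphisms constructed here need not have a fiber supported on the vertices, and subdivision can lower the divisorial gonality of a finite graph \cite{DSW22}.
\end{rem}

\section{Preliminaries}

We fix terminology and state the three published results on which the proofs depend. Graphs are finite and may have loops and multiple edges. Metric graphs are compact and connected.

\subsection{Harmonic morphisms}
A \textbf{tropical modification} of a metric graph is obtained by attaching finitely many metric trees, each at a single point. Let $\varphi:\Gamma'\to T$ be a continuous, piecewise linear map of metric graphs whose slope along each tangent direction is a positive integer, called the \textbf{dilation factor}. Then $\varphi$ is a \textbf{finite harmonic morphism} if, for each point $x$ and each tangent direction $\tau$ at $\varphi(x)$, the sum of the dilation factors of the directions at $x$ that map to $\tau$ does not depend on $\tau$. This sum is the \textbf{local degree} at $x$. The sum of the local degrees is the same in every fiber, and is the \textbf{degree} of $\varphi$.

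\subsection{Maximum genus}
For a set $A$ of edges of a connected graph $G$, let $c(A)$ be the number of components of $G-A$, and let $b(A)$ be the number of these components that have odd genus. Nebesk\'y \cite{Nebesky81} proved that
\[
g-2\gamma(G)=\max_A\big(c(A)+b(A)-|A|-1\big).
\]
The genera $g(K)$ of the components $K$ of $G-A$ add up to $g-|A|+c(A)-1$. Hence the sum of the numbers $\lceil g(K)/2\rceil$ is $\frac12\big(g+c(A)+b(A)-|A|-1\big)$, and Nebesk\'y's formula takes the following form.

\begin{thm}[\cite{Nebesky81}]\label{thm:nebesky}
For a connected graph $G$ of genus $g$,
\[
g-\gamma(G)=\max_A\sum_K\lceil g(K)/2\rceil,
\]
where $A$ runs over the sets of edges of $G$ and $K$ runs over the components of $G-A$.
\end{thm}

\subsection{Separating morphisms}
Let $X$ be a smooth, projective, geometrically connected curve over a real closed field $R$, and let $C=R(i)$. A nonconstant morphism $f:X\to\PP^1$ over $R$ is \textbf{separating} if every point of $X(C)$ that maps to $\PP^1(R)$ lies in $X(R)$. When $R=\RR$, the curve $X$ is \textbf{dividing} if $X(\CC)\smallsetminus X(\RR)$ is disconnected.

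\begin{thm}[\cite{Gabard06}]\label{thm:gabard}
A dividing real curve of genus $g$ whose real locus has $b$ components admits a separating morphism of degree at most $(g+b+1)/2$.
\end{thm}

\subsection{Skeletons}\label{sec:skeletons}
From now on, $R=\RR((t^{\RR}))$ is the field of real Hahn series. It is real closed, with $t$ a positive infinitesimal, and $C=\CC((t^{\RR}))$ is complete and algebraically closed, with value group $\RR$.

Let $X$ be a smooth projective curve over $C$. A semistable model of $X$ determines a \textbf{skeleton} in the Berkovich space $X^{\mathrm{an}}$. This is the dual graph of the special fiber, in which a node with local equation $zw=a$ gives an edge whose length is the valuation of $a$. Each point $x$ of the skeleton has a smooth complex \textbf{residue curve} $C_x$, whose points correspond to the tangent directions at $x$ in $X^{\mathrm{an}}$. Finitely many of these directions lie along the skeleton. Each of the others points into its own component of the complement of the skeleton, and these components are open discs.

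\begin{thm}[{\cite[Theorem~A and Section~4]{ABBR15}}]\label{thm:abbr}
Let $f:X\to\PP^1$ be a finite morphism over $C$, and let $\Gamma$ be a skeleton of $X$. There are skeletons $\Gamma'\supset\Gamma$ of $X$ and $T$ of $\PP^1$ such that $\Gamma'=f^{-1}(T)$ and $f:\Gamma'\to T$ is a finite harmonic morphism of degree $\deg f$. The dilation factor of a direction at $x\in\Gamma'$ is the ramification index of the induced map $f_x:C_x\to C_{f(x)}$ at the corresponding point.
\end{thm}

\noindent Here $T$ is a tree and $\Gamma'$ is a tropical modification of $\Gamma$. Since $f$ is finite, it maps each component of the complement of $\Gamma'$ onto a component of the complement of $T$.

\section{Foldings}

In this section we express the undilated gonality without reference to modifications.

\begin{defn}
A \textbf{folding} of a metric graph $\Gamma$ is a continuous, piecewise isometric map $\varphi$ from $\Gamma$ to a metric tree $T$. For $x\in\Gamma$, let $m(x)$ be the largest number of tangent directions at $x$ that have the same image. The \textbf{number of folds} of $\varphi$ is
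\[
F(\varphi)=\sum_{x\in\Gamma}\big(m(x)-1\big).
\]
\end{defn}

\noindent Only finitely many terms of the sum are nonzero. A folding need not be surjective or harmonic.

\begin{lem}\label{lem:folds}
Let $\varphi:\Gamma\to T$ be a folding of a metric graph of genus $g\geq 1$. Every finite harmonic morphism from a tropical modification of $\Gamma$ to $T$ that extends $\varphi$ has degree at least $F(\varphi)+1-g$. Moreover, there is such an extension of exactly this degree in which all dilation factors are $1$.
\end{lem}

\begin{proof}
Choose vertex sets so that $\varphi$ maps each edge of $\Gamma$ isometrically onto an edge of $T$, and let $V$ and $E$ be the sets of vertices and edges of $\Gamma$. Let $y$ be the midpoint of an edge of $T$. For $x\in V$, let $n(x)$ be the number of directions at $x$ whose image points toward $y$. An edge of $\Gamma$ contributes $2$ to $\sum n(x)$ if its image contains $y$, and contributes $1$ otherwise. Thus $\sum n(x)=|E|+|\varphi^{-1}(y)|$, and
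\begin{equation}\label{eq:degree}
|\varphi^{-1}(y)|+\sum_{x\in V}\big(m(x)-n(x)\big)=F(\varphi)+|V|-|E|=F(\varphi)+1-g.
\end{equation}

Let $\varphi'$ be a finite harmonic extension. Its local degree at $x\in V$ is at least $m(x)$. So the directions at $x$ that leave $\Gamma$, and whose image points toward $y$, have dilation factors adding up to at least $m(x)-n(x)$. Consider the part of $\varphi'^{-1}\big((\varphi(x),y]\big)$ that lies in the trees attached at $x$. It is a union of components of this preimage, because the preimage does not contain $x$. By harmonicity it has constant degree over $(\varphi(x),y]$, and this degree is at least $m(x)-n(x)$. The trees attached at $x$ therefore contribute at least $m(x)-n(x)$ to the degree of $\varphi'$ over $y$, and the first claim follows from \eqref{eq:degree}.

For the second claim, let $x\in V$, let $\tau$ be a direction at $\varphi(x)$, and suppose $n_\tau$ directions at $x$ map to $\tau$. Attach at $x$ exactly $m(x)-n_\tau$ copies of the branch of $T$ at $\varphi(x)$ in the direction $\tau$, and map each copy to $T$ by the inclusion. Doing this for all $x$ and $\tau$ gives a harmonic extension without dilation. Its degree over $y$ is the left side of \eqref{eq:degree}.
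\end{proof}

\begin{prop}\label{prop:folds}
For a metric graph $\Gamma$ of genus $g\geq1$,
\[
\ugon(\Gamma)=\min_\varphi F(\varphi)+1-g,
\]
where $\varphi$ runs over the foldings of $\Gamma$. Furthermore, if a tropical modification of $\Gamma$ has a finite harmonic morphism of degree $d$ to a tree whose dilation factors along $\Gamma$ are all $1$, then $\ugon(\Gamma)\leq d$.
\end{prop}

\begin{proof}
A finite harmonic morphism whose dilation factors along $\Gamma$ are $1$ restricts to a folding of $\Gamma$. Both statements now follow from Lemma~\ref{lem:folds}.
\end{proof}

\section{Real curves}

We prove Theorem~\ref{thm:upper} by realizing $\Gamma_\ell$ as the skeleton of a curve over $R$ that has a separating morphism of small degree. Say that a stable curve over $\RR$ is \textbf{split} if the normalization of each geometric component is a copy of $\PP^1$ defined over $\RR$, and the two preimages of each node are real points. Let $\mathcal O\subset R$ be the valuation ring.

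\begin{prop}\label{prop:curve}
Let $G$ be a connected graph of genus $g\geq2$ in which every vertex has valence at least $3$, and fix edge lengths $\ell$. There is a stable curve over $\mathcal O$ whose special fiber is split, whose skeleton is $\Gamma_\ell$, and whose generic fiber is smooth and has a separating morphism of degree at most $g+1-\gamma(G)$.
\end{prop}

\begin{proof}
Embed $G$ cellularly in a closed oriented surface of genus $\gamma(G)$. A regular neighborhood $\Sigma$ of $G$ has $b=g+1-2\gamma(G)$ boundary circles, by Euler's formula. Set
\[
d=(g+b+1)/2=g+1-\gamma(G).
\]
The orientation gives a cyclic order on the half-edges at each vertex $v$. Take a copy $\PP^1_v$ of the real projective line, and mark one real point for each half-edge at $v$, so that these points occur in the given cyclic order along the boundary of the upper half-plane. Gluing the marked points in pairs, according to the edges, gives a split stable curve $X_0$ with dual graph $G$.

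The Hilbert scheme of tricanonically embedded stable curves is smooth, and the nodes of $X_0$ can be smoothed independently in it \cite[Section~1]{DeligneMumford69}. Passing to an \'etale neighborhood of $X_0$, we get a smooth affine real variety $B$, a point $0\in B(\RR)$, and a family of embedded stable curves $X_u$, for $u\in B$, with fiber $X_0$ over $0$. We may choose \'etale coordinates on $B$, centered at $0$, that include a function $t_e$ for each edge $e$, such that the family has real local equation $zw=t_e$ at the corresponding node. After changing the signs of $z$, $w$ and $t_e$ as needed, the upper half-planes on the two branches of the node are given by $\Imag z>0$ and $\Imag w<0$.

Let $U$ be a small semialgebraic neighborhood of $0$ in $B(\RR)$ that the coordinates map homeomorphically onto a cube, and let $U^+\subset U$ be the subset where every $t_e$ is positive. For $u\in U^+$, the surface $X_u(\CC)$ is obtained from $X_0(\CC)$, compatibly with conjugation, by replacing a neighborhood of each node with an annulus $zw=t_e$. On this annulus, $\Imag z>0$ if and only if $\Imag w<0$. So one half of the annulus is a band joining two upper half-planes, and the other half joins the two lower half-planes. The closed upper half-planes and their bands form an oriented surface that thickens $G$ with the prescribed cyclic orders, and this surface is therefore homeomorphic to $\Sigma$. Its boundary is $X_u(\RR)$, and its interior is disjoint from its conjugate. Thus $X_u$ is dividing, with $b$ real components. By Theorem~\ref{thm:gabard}, it has a separating morphism of degree at most $d$.

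A morphism of degree at most $d$ from a smooth tricanonical curve of genus $g$ to $\PP^1$ is a ratio of two forms whose degree is bounded in terms of $g$ and $d$. Hence the assertion that $X_u$ is smooth and has a separating morphism of degree at most $d$, for every $u\in U^+$, is a first order statement about ordered fields, with parameters in $\RR$. By the Tarski-Seidenberg principle, it holds for the $R$-points of $U^+$ as well.

Let $u\in U^+(R)$ be the point with $t_e(u)=t^{\ell(e)}$ for each edge $e$, and with all other coordinates zero. It is infinitely close to $0$, so it is an $\mathcal O$-point of $B$ that specializes to $0$. The pullback of the family to $\mathcal O$ has special fiber $X_0$ and local equations $zw=t^{\ell(e)}$ at the nodes, so its skeleton is $\Gamma_\ell$.
\end{proof}

\begin{prop}\label{prop:undilated}
Let $X$ be a smooth curve over $R$ that has a stable model over $\mathcal O$ with split special fiber, and let $\Gamma$ be the skeleton of this model. Then every separating morphism $f:X\to\PP^1$ has dilation factor $1$ in every direction along $\Gamma$.
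\end{prop}

\begin{proof}
Extend scalars to $C$, and choose $\Gamma'$ and $T$ as in Theorem~\ref{thm:abbr}. Conjugation acts on $X^{\mathrm{an}}$ and on $(\PP^1)^{\mathrm{an}}$, and commutes with $f$. It acts on $\Gamma$ by an isometry, which is the identity because the special fiber is split. Fix $x\in\Gamma$. Then conjugation fixes $x$ and $f(x)$, and induces antiholomorphic involutions of the rational curves $C_x$ and $C_{f(x)}$ that commute with $f_x$. The directions along $\Gamma$ are fixed points of $C_x$, and their images are fixed points of $C_{f(x)}$. So we may identify both curves with $\PP^1(\CC)$, with its usual conjugation. Then $f_x$ is a real rational function, and the directions along $\Gamma$ are real points.

We claim that $f_x$ is separating. Suppose that some nonreal point has real image. Since $f_x$ is an open map, there are then infinitely many such points. Choose one, say $z$, such that the direction $z$ is not along $\Gamma'$ and the direction $f_x(z)$ is not along $T$. The open disc $D$ in the direction $z$ at $x$ maps onto the open disc $D'$ in the direction $f_x(z)$ at $f(x)$. Since $z$ is not real, $D$ is disjoint from its conjugate, and so contains no point of $X(R)$. Since $f_x(z)$ is real, $D'$ is preserved by conjugation. It follows that $D'$ contains a point of $\PP^1(R)$. Indeed, if it does not contain $\infty$ then it is a disc in $C$, and together with any point $a$ it contains $\bar a$ and $(a+\bar a)/2$. This real point of $D'$ has a preimage in $D$, contradicting the hypothesis that $f$ is separating. The claim follows.

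A real rational function with ramification index $k$ at a real point is given by $s\mapsto\pm s^k$ in suitable real analytic coordinates. If $k\geq2$ then it takes real values at nonreal points. So $f_x$ is unramified at every real point, and the proposition follows from Theorem~\ref{thm:abbr}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Removing leaves and suppressing vertices of valence $2$ changes neither $g$ nor $\gamma(G)$. Also, attaching a tree to a metric graph does not increase the least number of folds, since the new tree can be mapped isometrically onto a new branch of the target. By Proposition~\ref{prop:folds}, we may therefore assume that every vertex of $G$ has valence at least $3$.

Take the curve and the separating morphism given by Proposition~\ref{prop:curve}. By Theorem~\ref{thm:abbr}, they induce a finite harmonic morphism of degree at most $g+1-\gamma(G)$ from a tropical modification of $\Gamma_\ell$ to a tree. Its dilation factors along $\Gamma_\ell$ are $1$, by Proposition~\ref{prop:undilated}, and so the theorem follows from Proposition~\ref{prop:folds}.
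\end{proof}

\section{Sharpness}

Let $G$ be a connected trivalent graph of genus $g$. Two things force a folding of $\Gamma_\ell$ to have many folds. A subgraph with general edge lengths needs three folds for every two independent cycles, and an edge that is longer than the rest of a cycle must be folded. We begin with the first of these.

\begin{lem}\label{lem:general}
For all $\ell$ outside a finite union of proper linear subspaces of $\RR^{E(G)}$, the following holds. If $K$ is a connected subgraph of $G$ and $\varphi$ is a folding of $\Gamma_\ell$, then
\[
\sum_{x\in K}\big(m(x)-1\big)\geq\lceil 3g(K)/2\rceil.
\]
\end{lem}

\begin{proof}
There are finitely many subgraphs, so we may fix $K$. Write $h=g(K)$, and assume $h\geq1$. After repeatedly removing leaves, we may assume that every point of $K$ has valence $2$ or $3$ in $K$. Let $F$ be the number of folds of $\varphi|_K$. It is at most the sum in the statement, so it suffices to show that $2F\geq3h$.

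Let $S$ be the tree $\varphi(K)$, and let $Y\subset S$ be the set of images of the points where two directions along $K$ are identified. Then $|Y|\leq F$. Every leaf of $S$ is in $Y$, because all directions along $K$ at a preimage of a leaf have the same image. In particular $F\geq2$, which settles the case $h=1$.

Suppose $h\geq2$, so $K$ is a subdivision of a trivalent graph with $3h-3$ edges. The lengths of these edges are sums of the $\ell(e)$ over disjoint sets of edges of $G$, and hence are independent linear functions of $\ell$. Take as vertices of $S$ the points of $Y$ and the points of valence at least $3$. At most $F$ vertices have valence at most $2$. The number of other vertices is at most the number of leaves minus $2$, which is at most $F-2$. So $S$ has at most $2F-3$ edges.

A trivalent point of $K$ maps either to $Y$ or to a point of valence at least $3$, and so to a vertex of $S$. Each of the $3h-3$ edges therefore maps to a walk between vertices of $S$ that turns back only at vertices, and at most $F$ times. Its length is a linear combination of the edge lengths of $S$ with integer coefficients between $0$ and $F+1$. If $2F<3h$, then the vector of these $3h-3$ lengths lies in the image of one of finitely many integer matrices with fewer than $3h-3$ columns. This confines $\ell$ to a finite union of proper subspaces that does not depend on $\varphi$.
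\end{proof}

\begin{prop}\label{prop:lower}
For every set $A$ of edges of $G$, there is a nonempty open cone of edge lengths $\ell$ on which
\[
\ugon(\Gamma_\ell)\geq1+\sum_K\lceil g(K)/2\rceil,
\]
where $K$ runs over the components of $G-A$.
\end{prop}

\begin{proof}
Write $A=\{e_1,\ldots,e_k\}$, and consider the lengths such that
\begin{equation}\label{eq:long}
\ell(e_i)>\sum_{j<i}\ell(e_j)+\sum_{e\notin A}\ell(e)\qquad\text{for }1\leq i\leq k.
\end{equation}
Removing the subspaces of Lemma~\ref{lem:general} leaves a nonempty open cone. Let $\ell$ be in this cone, and let $\varphi$ be a folding of $\Gamma_\ell$.

Let $A'\subset A$ be the set of edges that have an interior point $x$ with $m(x)=2$. We claim that no cycle in $G-A'$ contains an edge of $A$. Otherwise, let $e_i$ be the edge of $A$ with the largest index on such a cycle. Since $e_i\notin A'$, the restriction of $\varphi$ to $e_i$ is a locally injective path in a tree, so the images of its endpoints are at distance $\ell(e_i)$. By \eqref{eq:long}, the rest of the cycle joins these endpoints by a shorter path. This is impossible, because $\varphi$ does not increase distances.

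By the claim, $G-A'$ and $G-A$ have the same first Betti number, which is $\sum_Kg(K)$. Deleting an edge lowers the first Betti number by at most one, so $|A'|\geq g-\sum_Kg(K)$. The components $K$ and the interiors of the edges of $A'$ are pairwise disjoint. Hence Lemma~\ref{lem:general} gives
\[
F(\varphi)\geq\sum_K\lceil3g(K)/2\rceil+g-\sum_Kg(K)=g+\sum_K\lceil g(K)/2\rceil,
\]
and the result follows from Proposition~\ref{prop:folds}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Apply Proposition~\ref{prop:lower} to a set $A$ that attains the maximum in Theorem~\ref{thm:nebesky}. This gives $\ugon(\Gamma_\ell)\geq g+1-\gamma(G)$ on a nonempty open cone. The reverse inequality is Theorem~\ref{thm:upper}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:finite}]
Choose integer lengths $\ell(e)\geq2$ in the cone of Theorem~\ref{thm:sharp}, and let $H$ be obtained by subdividing each edge $e$ into $\ell(e)$ edges. With unit edge lengths, $H'$ is a tropical modification of $\Gamma_{n\ell}$ for some positive integer $n$, and $n\ell$ lies in the same cone. So it suffices to turn a nondegenerate harmonic morphism from $H'$ to a tree into a finite one of the same degree, without dilation, on a tropical modification of $H'$.

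Nondegeneracy means that the local degree $\mu(x)$ is positive at each vertex $x$. Suppose an edge with endpoints $u$ and $v$ is contracted to a vertex $y$. Attach a segment of length $1/2$ to the tree at $y$, and fold the edge in half onto this segment. Then attach $\mu(x)-1$ copies of the segment at $x=u$ and at $x=v$, and $\mu(x)$ copies at every other vertex $x$ over $y$. Doing this for each contracted edge gives the required morphism.
\end{proof}

\begin{ex}\label{ex:extremes}
Suppose $G$ contains $k$ pairwise disjoint cycles. Taking $A$ to be the set of all other edges in Proposition~\ref{prop:lower} gives metrics with $\ugon\geq k+1$.

If $G$ is a trivalent tree with a loop attached at each of its $g$ leaves, then $k=g$ and the sharp bound is $g+1$. Every metric on this graph has a harmonic morphism of degree $2$ to a tree when dilation is allowed.

If $G$ is a loop of loops \cite{LPP12}, that is, a cycle of length $2g-2\geq4$ in which every second edge is doubled, then $k=g-1$. There are no $g$ disjoint cycles, so Theorem~\ref{thm:nebesky} gives $g-\gamma(G)=g-1$, and the sharp bound is $g$.

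If $G$ is obtained from a $3$-edge-connected trivalent graph with $k$ vertices by replacing each vertex with a triangle, then $G$ is $3$-edge-connected and $g=3k/2+1$. It has metrics with $\ugon\geq(2g+1)/3$.
\end{ex}

Our last example shows that the open cone in Theorem~\ref{thm:sharp} need not be dense.

\begin{ex}
Let $G$ be the loop of loops of genus $4$, so $\ugon=4$ on an open cone. Suppose instead that the lengths $\ell_1,\ell_2,\ell_3$ of the three single edges satisfy the strict triangle inequalities, as in \cite[Section~4]{LPP12}. Form a tripod whose $i$th leg has length $(\ell_j+\ell_k-\ell_i)/2$, where $\{i,j,k\}=\{1,2,3\}$. Send both vertices of the doubled edge opposite the $i$th single edge to the end of the $i$th leg. Each single edge then maps isometrically onto a path between two ends of the tripod. Fold each of the six remaining edges in half, onto its own new segment attached at the image of its endpoints. The three directions at each vertex have distinct images, so this folding has six folds. By Proposition~\ref{prop:folds}, $\ugon\leq3$ on this second open cone.
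\end{ex}

\end{document}
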